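\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\s}{\sigma}
\newcommand{\inv}{^{-1}}
\newcommand{\mtx}[1]{\begin{bmatrix}#1\end{bmatrix}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the congruence property]{A short proof of the congruence property in conformal field theory}
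\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dong, Lin and Ng proved that every modular representation of a modular tensor category has a congruence kernel and satisfies Galois symmetry. They deduced that the trace functions of a rational, $C_2$-cofinite vertex operator algebra are modular forms. We give a short proof of these theorems. One isotopy of a three-component link yields one matrix identity, and both properties follow from that identity by elementary algebra. The proof does not use the Drinfeld center, the projective congruence theorem of Ng and Schauenburg, or the Schur multiplier of $SL_2(\Z_n)$.
\end{abstract}

\maketitle

\section*{Introduction}

A rational conformal field theory determines a matrix representation of $SL_2(\Z)$. The congruence property says that its kernel is a congruence subgroup, that its entries are cyclotomic of the same level, and that Galois conjugation acts on it in a prescribed way. Coste and Gannon \cite{CG2} formulated this property and proved that the kernel is a congruence subgroup when the $T$-matrix has odd order. Bantay \cite{Ba2} derived the property from assumptions on permutation orbifolds, and Xu \cite{Xu} proved it for conformal nets. For vertex operator algebras and modular categories, it is the content of two theorems of Dong, Lin and Ng \cite{DLN}, which we prove again here.

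Let $V$ be a rational, $C_2$-cofinite vertex operator algebra of central charge $c_V$. As in \cite{DLN}, we take $V=\bigoplus_{k\ge0}V_k$ with $\dim V_0=1$. Let $M^0=V,M^1,\dots,M^p$ be the irreducible modules and $\lambda_0,\dots,\lambda_p$ their lowest weights. The trace functions are
$$
Z_i(v,\tau)=\operatorname{tr}_{M^i}o(v)\,e^{2\pi\sqrt{-1}\,\tau(L(0)-c_V/24)},
$$
where $o(v)$ is the zero mode of $v\in V$. We write $V=\bigoplus_k V_{[k]}$ for Zhu's second grading \cite{Zh}. Modular forms are allowed to have poles at the cusps.

\begin{thmI}
Assume that $V$ is also simple and self dual. Let $n$ be the least positive integer with $n(\lambda_i-c_V/24)\in\Z$ for all $i$. For $v\in V_{[k]}$, every $Z_i(v,\tau)$ is a modular form of weight $k$ on a congruence subgroup of level $n$. In particular, the characters of the $M^i$ are modular functions on that subgroup.
\end{thmI}

By Huang's work \cite{H1,H2}, this is a consequence of a statement about modular categories. The notation is recalled in Section~\ref{s:basics}.

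\begin{thmII}
Let $\A$ be a modular category over an algebraically closed field $\Bbbk$ of characteristic zero, with Frobenius--Schur exponent $N$. Let $\rho$ be any modular representation of $\A$. Put $s=\rho(\fs)$ and $t=\rho(\ft)$, and let $n$ be the order of $t$.
\begin{enumerate}
\item[(i)] The kernel of $\rho$ is a congruence subgroup of level $n$, and $N\mid n\mid 12N$.
\item[(ii)] All the matrices $\rho(\gamma)$ have entries in $\Q_n$.
\item[(iii)] For $\s\in\Gal(\Q_n/\Q)$, the matrix $G_\s=\s(s)s\inv$ is a signed permutation matrix, and
$$
\s^2(\rho(\gamma))=G_\s\,\rho(\gamma)\,G_\s\inv\qquad(\gamma\in SL_2(\Z)).
$$
In particular, if $(G_\s)_{ij}=\pm\delta_{\hat\s(i)j}$, then $\s^2(t_{ii})=t_{\hat\s(i)\hat\s(i)}$.
\item[(iv)] If $ab\equiv1\pmod n$, then $G_{\s_a}=t^ast^bst^as\inv$.
\end{enumerate}
\end{thmII}

The proof in \cite{DLN} has three stages. It begins with the congruence theorem of Ng and Schauenburg \cite{NS} for the projective representation. That theorem extends work of Sommerh\"auser and Zhu \cite{SZ}, and rests on the $SL_2(\Z)$-equivariance of generalized Frobenius--Schur indicators on the Drinfeld center. Next, Beyl's computation \cite{Be} of the Schur multiplier of $SL_2(\Z_n)$ and a Wohlfahrt-type lemma are used to treat the linear liftings. Finally, Galois symmetry is proved for Drinfeld centers and transferred to $\A$. We know of no shorter proof of Theorem~II in the literature. For characters of vertex operator algebras there is another route, through the much deeper unbounded denominators theorem \cite{CDT}.

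Our proof replaces these stages by one identity. With $u=sts\inv$, we show that
\begin{equation}\tag{$*$}\label{eq:star}
t^k\,s\,t^m=\kappa\,\s_{1-km}\bigl(u^m\,s\,u^k\bigr)\quad\text{for some scalar }\kappa
\end{equation}
whenever $1-km$ is prime to $n$. The case $k=1$ is Galois symmetry up to a scalar. The case $km\equiv0\pmod n$ shows that primary components of $t$ and $u$ for different primes commute. This commutation removes the scalar from Galois symmetry. It also reduces the congruence property to prime powers, where the Bruhat decomposition proves it. Theorem~II is thus derived from the graphical calculus and the textbook facts listed in Section~\ref{s:basics}.

Several ingredients are due to others. The trace formula of Proposition~\ref{p:trace} is, up to conventions, the generalized Bantay formula of \cite[Section 8]{NS}; see also \cite{Ba1,BJT}. Our direct proof of it is in the spirit of the Rosso--Jones calculation for torus knots \cite{RJ} and of the topological description of indicators in \cite{FS}. Applying Galois automorphisms to traces of rotations, and deducing rationality from such traces, are ideas from \cite{SZ,NS}. Coste and Gannon \cite{CG2} used the case $m=2$ of the trace formula for odd $n$. They also showed that Galois symmetry implies (iv), and that together with a commutation relation of the above kind it implies the congruence property. Section~\ref{s:kernel} is a self-contained version of their criterion. Relations of the type \eqref{eq:star} occur in \cite{Ba2} under the orbifold assumptions, and transposition is used there as well. What we add is the direct derivation of \eqref{eq:star} from the trace formula, its use to obtain both hypotheses of the Coste--Gannon criterion, and the removal of the scalar in Proposition~\ref{p:exact}.

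Section~\ref{s:basics} fixes conventions. Section~\ref{s:trace} contains the topological step and the proof of Theorem~II(ii). In Section~\ref{s:galois} we prove \eqref{eq:star} and Theorem~II(iii) and (iv). Section~\ref{s:kernel} completes the proof of Theorem~II(i), and Theorem~I is deduced in Section~\ref{s:voa}.

\section{Background on modular categories}\label{s:basics}

\subsection{The modular group}
The group $SL_2(\Z)$ is generated by
$$
\fs=\mtx{0&-1\\1&0},\qquad \ft=\mtx{1&1\\0&1},
$$
which satisfy $\fs^4=1$ and $(\fs\ft)^3=\fs^2$. The element $\fs^2$ is central. We put $\fu=\fs\ft\fs\inv=\left[\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right]$. Let $\Gamma(n)$ be the kernel of the reduction map $\pi_n\colon SL_2(\Z)\to SL_2(\Z_n)$, where $\Z_n=\Z/n\Z$. A subgroup is a \emph{congruence subgroup of level $n$} if $n$ is the least positive integer such that it contains $\Gamma(n)$.

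Let $\Q_n\subset\Bbbk$ be the $n$-th cyclotomic field. For $a$ prime to $n$, the automorphism $\s_a$ of $\Q_n$ raises $n$-th roots of unity to the power $a$. It acts on matrices entrywise.

\subsection{Modular categories}
Let $\A$ be a modular category over $\Bbbk$, with braiding $c$, twist $\theta$ and pivotal trace $\ptr$. Let $V_i$ $(i\in\Pi)$ represent its simple objects, with $V_0$ the unit object and $V_{i^*}$ dual to $V_i$. Write $d_i$ and $\theta_i$ for the dimension and twist of $V_i$, and put
$$
H_{ij}=\ptr(c_{V_j,V_i}\,c_{V_i,V_j}),\qquad C_{ij}=\delta_{ij^*},\qquad
\tilde s=CH,\qquad \tilde t=\diag(\theta_i).
$$
For $r\in\Pi$, define a fusion matrix and a diagonal matrix by
$$
(F_r)_{ij}=\dim\Hom(V_j,V_i\otimes V_r),\qquad (D_r)_{ii}=H_{ri}/d_i .
$$
We use the following standard facts \cite[Section 3.1]{BK}.
\begin{enumerate}
\item[(M1)] $H$ and $\tilde s$ are symmetric and invertible, $H_{0i}=\tilde s_{0i}=d_i\ne0$, and $d_0=\theta_0=1$.
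\item[(M2)] $(\tilde s\tilde t)^3=p^+\tilde s^2$ and $\tilde s^2=p^+p^-C$, where $p^\pm=\sum_id_i^2\theta_i^{\pm1}$.
\item[(M3)] $F_rH=HD_r$ (the Verlinde formula).
\item[(M4)] $\tilde t$ has finite order $N$ (Vafa's theorem). This order is the Frobenius--Schur exponent of $\A$.
\end{enumerate}
We also use the graphical calculus of ribbon categories \cite[Theorem I.2.5]{Tu}. It assigns morphisms to colored framed braids and scalars to colored oriented framed links in $S^3$, invariantly under isotopy. A positive crossing gives $c$, a positive full twist of a bundle of strands gives $\theta$, and closing a braid gives $\ptr$.

\subsection{Modular representations}
A \emph{modular representation} of $\A$ is a homomorphism $\rho\colon SL_2(\Z)\to GL_\Pi(\Bbbk)$ such that $s=\rho(\fs)$ and $t=\rho(\ft)$ are scalar multiples of $\tilde s$ and $\tilde t$. We fix one through the end of Section~\ref{s:kernel}. Then $s=s_{00}\tilde s$ and $t=t_{00}\tilde t$. By (M2) and $s^4=1$ we have $s^2=\pm C$, so $H$ is a scalar multiple of $s\inv$.

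Taking determinants in the relations gives $(\det t)^{12}=1$. Hence $t_{00}$ is a root of unity, and $t$ has finite order $n$. Since $\theta_i=t_{ii}/t_{00}$, we have $N\mid n$.

Put $u=\rho(\fu)=sts\inv=s\inv ts$. The matrices $s$, $t$ and $u$ are symmetric, and conjugation by $s$ interchanges $t$ and $u$. The relation $tstst=s$ can be rewritten in the forms
\begin{equation}\label{eq:rel}
tut=s\inv,\qquad tst=u\inv,\qquad usu=t\inv .
\end{equation}
By (M3),
\begin{equation}\label{eq:ver}
D_r=sF_rs\inv .
\end{equation}
In particular, $u=s\inv ts$ commutes with every $F_r$. Since $H$ is invertible, the $D_r$ span the algebra of diagonal matrices.

\section{Rotation traces and rationality}\label{s:trace}

The next proposition is the only place where we use more of $\A$ than (M1)--(M4).

\begin{prop}\label{p:trace}
Let $m\ge1$ and $r\in\Pi$. For all $i,j\in\Pi$ there is a linear operator $E_{ij}$ on $\Hom(V_j,V_i\otimes V_r^{\otimes m})$ such that
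$$
E_{ij}^{\,m}=\frac{\theta_j}{\theta_i}\,\id\qquad\text{and}\qquad \Tr E_{ij}=(u^mD_ru^{-m})_{ij}.
$$
\end{prop}

\begin{proof}
In the disc $\Delta=\{|z|<\sqrt2\}$, place a strand colored $V_i$ at $0$. Place $m$ strands colored $V_r$ at the $m$-th roots of unity, framed tangentially to the unit circle. Let $R_m$ be the framed braid which rotates the outer strands, with their framings, through the angle $2\pi/m$, and which leaves the central strand and its framing fixed. After the endpoints are moved onto a line, $R_m$ defines an endomorphism of $X=V_i\otimes V_r^{\otimes m}$. The braid $R_m^m$ is the full twist of the whole bundle, except that the central strand is not twisted. Therefore
\begin{equation}\label{eq:full}
R_m^m=\theta_i\inv\,\theta_X .
\end{equation}
Let $E_{ij}$ be composition with $R_m$ on $\Hom(V_j,X)$. The first assertion follows from \eqref{eq:full} and the naturality of $\theta$.

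For $l\ge1$ prime to $m$, let $M_{m,l}$ be the matrix with entries $\Tr(E_{ij}^{\,l})$. Consider the three circles
$$
A=\{z_2=0\},\qquad B=\{z_1=0\},\qquad K_{m,l}=\{(z^m,z^l):|z|=1\}
$$
in $S^3=\{|z_1|^2+|z_2|^2=2\}\subset\mathbb C^2$. Orient them by increasing $\arg z_1$, $\arg z_2$ and $\arg z$, so that all linking numbers are positive. Give $A$ and $B$ the zero framing, and frame $K_{m,l}$ along the torus $|z_1|=|z_2|$. Color $A$, $B$, $K_{m,l}$ by $V_i$, $V_h$, $V_r$ respectively.

The coordinates $(\arg z_1,z_2)$ identify $S^3\setminus B$ with $S^1\times\Delta$. They exhibit $A\cup K_{m,l}$ as the closure of $R_m^l$, with axis $B$. Decomposing $X$ as $\bigoplus_j\Hom(V_j,X)\otimes V_j$, we find that the invariant of the link is
$$
\ptr\bigl(c_{V_h,X}\,c_{X,V_h}\,(R_m^l\otimes\id)\bigr)=\sum_j\Tr(E_{ij}^{\,l})\,H_{jh}=(M_{m,l}H)_{ih}.
$$

The map $(z_1,z_2)\mapsto(z_2,z_1)$ lies in the connected group $U(2)$, so it is isotopic to the identity of $S^3$. It interchanges $A$ and $B$ and carries $K_{m,l}$ to $K_{l,m}$, preserving orientations and framings. Hence
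$$
M_{m,l}H=(M_{l,m}H)^{\mathsf T}.
$$
With one outer strand, the first assertion says that $E_{ij}$ is the scalar $\theta_j/\theta_i$ on a space of dimension $(F_r)_{ij}$. So $M_{1,m}=t^{-m}F_rt^m$. Now $H$ is a multiple of $s\inv$, and $F_r^{\mathsf T}=sD_rs\inv$ by \eqref{eq:ver}. Thus
$$
M_{m,1}=H\,t^mF_r^{\mathsf T}t^{-m}\,H\inv=s\inv t^ms\,D_r\,s\inv t^{-m}s=u^mD_ru^{-m}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem II(ii) and of $n\mid12N$]
Take $m=N$, so that $u^m$ is scalar. Then $H_{ri}/d_i=\Tr E_{ii}$ with $E_{ii}^N=\id$, and hence $H_{ri}/d_i\in\Q_N$. The case $i=0$ gives $d_r\in\Q_N$. So $p^\pm$ and the entries of $\tilde s$ lie in $\Q_N$.

Comparing (M2) with $(st)^3=s^2=\pm C$ gives
$$
s_{00}\,t_{00}^3\,p^+=1,\qquad s_{00}^2\,p^+p^-=\pm1 .
$$
The first equation shows that $s_{00}\in\Q_n$, which proves (ii). Together they show that $t_{00}^6=\pm p^-/p^+\in\Q_N$. A root of unity in $\Q_N$ has order dividing $2N$, so $t^{12N}=1$.
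\end{proof}

\section{The exchange relation and Galois symmetry}\label{s:galois}

\subsection{Galois action on $s$}
The following lemma is due to de Boer and Goeree \cite{dBG} and to Coste and Gannon \cite{CG1}. We include its proof.

\begin{lem}\label{l:G}
For $\s\in\Gal(\Q_n/\Q)$, the matrix $G_\s=\s(s)s\inv$ is a signed permutation matrix, and $\s(s)=G_\s s=sG_\s\inv$. The map $\s\mapsto G_\s$ is a homomorphism.
\end{lem}

\begin{proof}
Since $F_r$ has integer entries, \eqref{eq:ver} gives $G_\s D_rG_\s\inv=\s(D_r)$. So $G_\s$ normalizes the algebra of diagonal matrices, and is therefore monomial. Also $G_\s^{\mathsf T}G_\s=s\inv\s(s^2)s\inv=1$, because $s^2=\pm C$ is rational. Hence the nonzero entries of $G_\s$ are $\pm1$. Transposing $\s(s)=G_\s s$ gives $\s(s)=sG_\s\inv$. Finally, $\s\tau(s)=\s(G_\tau s)=G_\tau G_\s s$, and the Galois group is abelian.
\end{proof}

\subsection{The exchange relation}

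\begin{prop}\label{p:exchange}
Let $k,m$ be integers such that $a=1-km$ is prime to $n$. Then
$$
t^kst^m=\kappa\,\s_a(u^msu^k)\quad\text{for some }\kappa\in\Bbbk^\times .
$$
\end{prop}

\begin{proof}
Only the residues of $k$ and $m$ modulo $n$ matter, so we may assume $k,m\ge1$. Write $\s=\s_a$. The eigenvalues of the operator $E_{ij}$ of Proposition~\ref{p:trace} are $mn$-th roots of unity. Since $a$ is prime to $mn$, we can extend $\s$ to $\Q_{mn}$ so that it raises them to the power $a$. Then
$$
\s(\Tr E_{ij})=\Tr(E_{ij}^{\,1-km})=(\theta_i/\theta_j)^k\Tr E_{ij},
$$
that is,
\begin{equation}\label{eq:cov}
\s(u^mD_ru^{-m})=t^k\,u^mD_ru^{-m}\,t^{-k}.
\end{equation}

Put
$$
W_{k,m}=\s(u)^{-m}\;t^kst^m\;\s(u)^{-k}.
$$
Like $u$, the matrix $\s(u)$ commutes with the integer matrix $F_r$. Using $st^m=u^ms$, \eqref{eq:ver} and \eqref{eq:cov}, we get
\begin{align*}
W_{k,m}F_rW_{k,m}\inv&=\s(u)^{-m}\,t^k\,u^mD_ru^{-m}\,t^{-k}\,\s(u)^m\\
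&=\s(D_r)=\s(s)F_r\,\s(s)\inv .
\end{align*}
So $W_{k,m}\s(s)\inv$ commutes with all the $\s(D_r)$. These span the diagonal matrices, as $\s(H)$ is invertible. Hence $W_{k,m}=\delta\,\s(s)$ with $\delta$ diagonal.

The same argument applies to $W_{m,k}$, which is the transpose of $W_{k,m}$. So we also have $W_{k,m}=\s(s)\,\delta'$ with $\delta'$ diagonal. Row $0$ of $\s(s)$ has no zero entry. Comparing row $0$ in the two expressions gives $\delta'_{jj}=\delta_{00}$ for all $j$. Thus $W_{k,m}$ is a scalar multiple of $\s(s)$, as claimed.
\end{proof}

\begin{remark}
The form of the relation is suggested by
$$
\ft^k\fs\ft^m=\mtx{k&-a\\1&m},\qquad \fu^m\fs\fu^k=\mtx{k&-1\\a&m}.
$$
These matrices are conjugate under $\diag(a,1)$, and in Bantay's description \cite{Ba2} this conjugation corresponds to $\s_a$.
\end{remark}

We need two special cases. In what follows, $q$ and $q'$ range over the maximal prime powers dividing $n$. Choose $e_q$ with $e_q\equiv1\pmod q$ and $e_q\equiv0\pmod{n/q}$, and put
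$$
t_q=t^{e_q},\qquad u_q=u^{e_q},\qquad w_q=t_qu_qt_q .
$$
Then $t=\prod_qt_q$, $u=\prod_qu_q$ and $t_q^q=u_q^q=1$.

\begin{cor}\label{c:primary}
The groups $\langle t_q,u_q\rangle$ commute with one another, and $\prod_qw_q=s\inv$. Conjugation by $w_q$ interchanges $t_q$ and $u_q$. In particular, $t_qu_qt_q=u_qt_qu_q$.
\end{cor}

\begin{proof}
For $q\ne q'$, take $k=e_q$ and $m=e_{q'}$ in Proposition~\ref{p:exchange}. Then $\s_a$ is the identity, and the relation reads $t_qu_{q'}s=\kappa\,u_{q'}t_qs$. So the commutator of $t_q$ and $u_{q'}$ is the scalar $\kappa$. It satisfies $\kappa^q=\kappa^{q'}=1$, whence $\kappa=1$.

It follows that $s\inv=tut=\prod_qw_q$. Conjugation by $s\inv$ interchanges $t_q$ and $u_q$, and the factors $w_{q'}$ with $q'\ne q$ commute with both.
\end{proof}

\begin{cor}\label{c:mu}
If $ab\equiv1\pmod n$, then $\s_a(u)=\mu\,u^b$ for an $n$-th root of unity $\mu=\mu(a)$.
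\end{cor}

\begin{proof}
Take $k=1$ and $m=1-a$ in Proposition~\ref{p:exchange}. By \eqref{eq:rel},
$$
tst^{1-a}=u\inv t^{-a},\qquad \s_a(u^{1-a}su)=\s_a(u^{-a}t\inv)=\s_a(u)^{-a}\,t^{-a}.
$$
Hence $\s_a(u)^a=\kappa u$. Raise this to the power $b$ and use $u^n=1$.
\end{proof}

\subsection{Galois action on $t$}

\begin{prop}\label{p:exact}
If $ab\equiv1\pmod n$, then $\s_a(u)=u^b$.
\end{prop}

\begin{proof}
Write $\s=\s_a$, $G=G_\s$ and $\mu=\mu(a)$. We must show that $\mu=1$.

By Lemma~\ref{l:G}, $\s(u)=Gu^aG\inv$. Corollary~\ref{c:mu} then gives $Gu^{a^2}G\inv=\mu^au$. Conjugate this by $s$, using $sGs\inv=G\inv$. Together with Lemma~\ref{l:G}, we obtain
\begin{equation}\label{eq:square}
\s^2(t)=t^{a^2}=\mu^a\,GtG\inv,\qquad \s^2(s)=GsG\inv .
\end{equation}
Applying $\s^2$ to $tstst=s$ now gives $\mu^{3a}=1$. Since $\mu^n=1$, we get $\mu^3=1$, and we are done unless $3\mid n$.

Let $q$ be the largest power of $3$ dividing $n$, and put $x=t_q$, $y=u_q$, $w=w_q$. Since $\mu^3=1$, Corollary~\ref{c:mu} gives
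$$
\s(y)=\mu\,y^b,\qquad \s(u_{q'})=u_{q'}^b\quad(q'\ne q).
$$
The units $a$ with $\s_a(u)=u^b$ form a subgroup of $\Z_n^\times$, and $2$ is a primitive root modulo $q$. It therefore suffices to treat two cases.

Suppose that $a\equiv1\pmod q$. Then $\s(x)=x$ and $\s(y)=\mu y$. Applying $\s$ to $xyx=yxy$ gives $\mu=\mu^2$, so $\mu=1$.

Suppose that $a\equiv2\pmod q$ and $a\equiv1\pmod{n/q}$. Then $\s$ fixes $w_{q'}$ for $q'\ne q$. It also fixes $\prod_{q'}w_{q'}^2=s^{-2}=\pm C$, so it fixes $w^2$. By Corollary~\ref{c:primary},
$$
(xy^2)^2=xy\,w\,y=w^2,\qquad (x^2y)^2=x\,w\,xy=w^2 .
$$
Since $\s(x)=x^2$ and $\s(y^2)=\mu^2y$, we find
$$
w^2=\s\bigl((xy^2)^2\bigr)=\mu^4(x^2y)^2=\mu^4w^2 .
$$
Hence $\mu^4=1$, and so $\mu=1$.
\end{proof}

\begin{proof}[Proof of Theorem II(iii) and (iv)]
Part (iii) follows from Lemma~\ref{l:G} and from \eqref{eq:square} with $\mu=1$, because $\fs$ and $\ft$ generate $SL_2(\Z)$. Applying $\s_a$ to $tut=s\inv$ gives
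\begin{equation}\label{eq:weyl}
t^au^bt^a=\s_a(s)\inv=G_{\s_a}s\inv=s\inv G_{\s_b}.
\end{equation}
Since $s^2$ is central and $s^4=1$, it follows that $G_{\s_a}=t^au^bt^as=t^ast^bst^as\inv$.
\end{proof}

\section{Kernels of modular representations}\label{s:kernel}

We now compare $\rho$ with $\pi_n$, one prime at a time. In this section $s,t,u,t_q,u_q,w_q$ denote the corresponding elements in the image of
$$
(\rho,\pi_n)\colon SL_2(\Z)\longrightarrow GL_\Pi(\Bbbk)\times SL_2(\Z_n).
$$
For $a\in\Z_n^\times$ with inverse $b$, put $g_a=(G_{\s_a},\diag(a,b))$. The conclusions of Corollary~\ref{c:primary} remain true for these pairs, and
\begin{equation}\label{eq:pairs}
g_ag_{a'}=g_{aa'},\qquad g_atg_a\inv=t^{a^2},\qquad t^au^bt^a=s\inv g_b .
\end{equation}
In the first component, these statements were proved in Section~\ref{s:galois}. In the second, they follow from the Chinese remainder theorem and multiplication of $2\times2$ matrices.

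The next lemma is the usual Bruhat argument for $SL_2$ over a local ring; compare \cite{Co}.

\begin{lem}\label{l:local}
If the second component of $f\in\langle t_q,u_q\rangle$ is congruent to the identity modulo $q$, then $f=1$.
\end{lem}

\begin{proof}
Put $x=t_q$, $y=u_q$ and $w=w_q$. Identify $\Z_q^\times$ with the group of units modulo $n$ that are $\equiv1\pmod{n/q}$. By \eqref{eq:pairs},
$$
P=\{x^ig_a: i\in\Z_q,\ a\in\Z_q^\times\}
$$
is a group. Cancelling $\prod_{q'\ne q}w_{q'}$ from the last relation in \eqref{eq:pairs} gives
\begin{equation}\label{eq:bruhat}
x^ay^bx^a=wg_b\qquad(a,b\in\Z_q^\times,\ ab=1).
\end{equation}
Taking $a=b=-1$ shows that $w^2\in P$.

Let $\Omega$ be the finite set of cosets $y^jP$ and $x^jwP$, for $j\in\Z_q$. Left multiplication by $w$ interchanges these two families, and left multiplication by $x$ preserves the second. We claim that $xy^jP\in\Omega$ as well. If $j$ is a unit, then $y^jP$ belongs to the second family by \eqref{eq:bruhat}. If $j$ is not a unit, then $j-1$ is one, since $q$ is a prime power. In that case $y^{j-1}P=x^lwP$ for some $l$, and
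$$
xy^jP=wx\inv\,y^{j-1}P=w\,x^{l-1}wP\in\Omega .
$$
So $\Omega$ is permuted by $\langle x,w\rangle=\langle x,y\rangle$. As $P\in\Omega$, the element $f$ has the form $x^jwx^ig_a$ or $y^jx^ig_a$.

Consider the second component modulo $q$. In the first case its lower left entry is $-a\ne0$, contrary to the hypothesis. In the second case it is
$$
\mtx{a&ib\\-ja&(1-ij)b},
$$
which is the identity only if $a=1$ and $i=j=0$ in $\Z_q$. Then $f=1$.
\end{proof}

\begin{proof}[Proof of Theorem II(i)]
Let $\gamma\in\Gamma(n)$. Since $\ft$ and $\fu$ generate $SL_2(\Z)$, we can write $(\rho(\gamma),1)=\prod_qf_q$ with $f_q\in\langle t_q,u_q\rangle$. For $q'\ne q$, the second component of $f_{q'}$ is the identity modulo $q$. Hence the same is true of $f_q$, and Lemma~\ref{l:local} gives $f_q=1$. Thus $\Gamma(n)\le\ker\rho$.

If $\Gamma(n')\le\ker\rho$, then $\rho(\ft)^{n'}=1$, so $n\mid n'$. The level is therefore exactly $n$. The divisibilities $N\mid n\mid12N$ were proved in Sections~\ref{s:basics} and~\ref{s:trace}.
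\end{proof}

\section{Trace functions of rational vertex operator algebras}\label{s:voa}

Let $V$ be as in Theorem~I. We use the same two results on vertex operator algebras as \cite{DLN}.

\begin{thm}[\cite{Zh,DLM}]\label{t:zhu}
The numbers $c_V$ and $\lambda_i$ are rational, and the $Z_i(v,\tau)$ are holomorphic on the upper half plane. There is a representation $\rho_V\colon SL_2(\Z)\to GL_{p+1}(\mathbb C)$ such that
$$
Z_i(v,\gamma\tau)=(c\tau+d)^k\sum_j\rho_V(\gamma)_{ij}Z_j(v,\tau)
$$
for all $v\in V_{[k]}$ and $\gamma=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]\in SL_2(\Z)$. Moreover, $\rho_V(\ft)$ is diagonal with entries $e^{2\pi\sqrt{-1}(\lambda_i-c_V/24)}$.
\end{thm}

\begin{thm}[{\cite{H1}, \cite[Section 4]{H2}}]\label{t:huang}
The $V$-modules form a modular category $\mathcal C_V$ over $\mathbb C$ with twist $e^{2\pi\sqrt{-1}L(0)}$. If $S=\rho_V(\fs)$, then $S_{00}\ne0$, and the matrix $\tilde s$ of $\mathcal C_V$ is $S/S_{00}$.
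\end{thm}

\begin{proof}[Proof of Theorem I]
By these theorems, $\rho_V(\fs)$ and $\rho_V(\ft)$ are scalar multiples of the matrices $\tilde s$ and $\tilde t$ of $\mathcal C_V$. So $\rho_V$ is a modular representation of $\mathcal C_V$; there is no need to determine the scalar $S_{00}$. The order of $\rho_V(\ft)$ is the integer $n$ of Theorem~I. By Theorem~II(i), $\ker\rho_V$ is a congruence subgroup of level $n$, and $Z_i(v,\tau)$ transforms with weight $k$ under it.

For every $\gamma\in SL_2(\Z)$, the function $(c\tau+d)^{-k}Z_i(v,\gamma\tau)$ is a linear combination of the $Z_j(v,\tau)$. Each of these is a Laurent series in $e^{2\pi\sqrt{-1}\,\tau/n}$ with finitely many negative powers. Hence $Z_i(v,\tau)$ is meromorphic at every cusp. Taking $v$ to be the vacuum vector gives the statement on characters.
\end{proof}

\begin{thebibliography}{DLM}

\bibitem[BK]{BK} B. Bakalov and A. Kirillov, Jr., \emph{Lectures on tensor categories and modular functors}, Univ. Lecture Ser. 21, Amer. Math. Soc., 2001.

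\bibitem[Ba1]{Ba1} P. Bantay, \emph{The Frobenius--Schur indicator in conformal field theory}, Phys. Lett. B \textbf{394} (1997), 87--88.

\bibitem[Ba2]{Ba2} P. Bantay, \emph{The kernel of the modular representation and the Galois action in RCFT}, Comm. Math. Phys. \textbf{233} (2003), 423--438.

\bibitem[BJT]{BJT} D. Barter, C. Jones and H. Tucker, \emph{Eigenvalues of rotations and braids in spherical fusion categories}, J. Algebra \textbf{515} (2018), 52--76.

\bibitem[Be]{Be} F. R. Beyl, \emph{The Schur multiplicator of $SL(2,\Z/m\Z)$ and the congruence subgroup property}, Math. Z. \textbf{191} (1986), 23--42.

\bibitem[dBG]{dBG} J. de Boer and J. Goeree, \emph{Markov traces and $\mathrm{II}_1$ factors in conformal field theory}, Comm. Math. Phys. \textbf{139} (1991), 267--304.

\bibitem[CDT]{CDT} F. Calegari, V. Dimitrov and Y. Tang, \emph{The unbounded denominators conjecture}, J. Amer. Math. Soc. \textbf{38} (2025), 627--702.

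\bibitem[Co]{Co} P. M. Cohn, \emph{On the structure of the $GL_2$ of a ring}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{30} (1966), 5--53.

\bibitem[CG1]{CG1} A. Coste and T. Gannon, \emph{Remarks on Galois symmetry in rational conformal field theories}, Phys. Lett. B \textbf{323} (1994), 316--321.

\bibitem[CG2]{CG2} A. Coste and T. Gannon, \emph{Congruence subgroups and rational conformal field theory}, arXiv:math/9909080.

\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, \emph{Modular-invariance of trace functions in orbifold theory and generalized Moonshine}, Comm. Math. Phys. \textbf{214} (2000), 1--56.

\bibitem[DLN]{DLN} C. Dong, X. Lin and S.-H. Ng, \emph{Congruence property in conformal field theory}, Algebra Number Theory \textbf{9} (2015), 2121--2166.

\bibitem[FS]{FS} J. Farnsteiner and C. Schweigert, \emph{Frobenius--Schur indicators and the mapping class group of the torus}, arXiv:2104.12742.

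\bibitem[H1]{H1} Y.-Z. Huang, \emph{Vertex operator algebras and the Verlinde conjecture}, Commun. Contemp. Math. \textbf{10} (2008), 103--154.

\bibitem[H2]{H2} Y.-Z. Huang, \emph{Rigidity and modularity of vertex tensor categories}, Commun. Contemp. Math. \textbf{10} (2008), suppl. 1, 871--911.

\bibitem[NS]{NS} S.-H. Ng and P. Schauenburg, \emph{Congruence subgroups and generalized Frobenius--Schur indicators}, Comm. Math. Phys. \textbf{300} (2010), 1--46.

\bibitem[RJ]{RJ} M. Rosso and V. Jones, \emph{On the invariants of torus knots derived from quantum groups}, J. Knot Theory Ramifications \textbf{2} (1993), 97--112.

\bibitem[SZ]{SZ} Y. Sommerh\"auser and Y. Zhu, \emph{Hopf algebras and congruence subgroups}, Mem. Amer. Math. Soc. \textbf{219} (2012), no. 1028.

\bibitem[Tu]{Tu} V. G. Turaev, \emph{Quantum invariants of knots and $3$-manifolds}, de Gruyter Stud. Math. 18, de Gruyter, 1994.

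\bibitem[Xu]{Xu} F. Xu, \emph{Some computations in the cyclic permutations of completely rational nets}, Comm. Math. Phys. \textbf{267} (2006), 757--782.

\bibitem[Zh]{Zh} Y. Zhu, \emph{Modular invariance of characters of vertex operator algebras}, J. Amer. Math. Soc. \textbf{9} (1996), 237--302.

\end{thebibliography}

\end{document}
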